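\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\DT}{\Delta_2\mathsf{P}}
\newcommand{\FDT}{\mathsf{F}\Delta_2\mathsf{P}}
\newcommand{\up}{\mathit{up}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\blk}[1]{\langle #1\rangle}

\title{Weighted Voting Games and the\\ Complexity of Their Stable Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nucleolus and the least core are standard ways of dividing a payoff among the players of a weighted voting game. Computing them has been known to be $\NP$-hard since 2007, while the best upper bound uses polynomially many calls to an $\NP$-oracle. We close this gap by showing that both tasks are $\FDT$-complete. Moreover, it is $\DT$-complete to decide whether a player gets nothing in the nucleolus, whether the nucleolus is proportional to the weights, and whether a payoff vector lies in the kernel. Although the value of the least core admits an FPTAS, finding a payoff vector within $\ell_1$-distance $1/60$ of the nucleolus, or of the least core, is already $\DT$-hard. In contrast, non-emptiness of the core with coalition structures, which is $\DT$-complete for general compact games, is $\DP$-complete for weighted voting games. Our approach carries over an idea from choice logics, where complexity is governed by the number of satisfaction degrees that can be expressed.
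\end{abstract}

\section{Introduction}

Dividing a joint gain so that no group wants to break away is a basic task in game theory and multi-agent systems. One of the most studied models for it is the weighted voting game: each player has a weight, and a coalition wins if its weight reaches a quota. Unless some player has a veto, no division satisfies every coalition. One therefore turns to the least core \citep{MPS79}, the kernel \citep{DM65}, or the nucleolus \citep{Sch69}, or one allows several coalitions to form at once, which leads to the core with coalition structures (CS-core).

The Shapley value of weighted voting games has long been known to be $\#\mathsf{P}$-complete \citep{DP94}. For the stability concepts above, the known bounds do not match. \citet{EGGW09} showed that computing the least core or the nucleolus is $\NP$-hard, and \citet{ECJ08} showed the same for non-emptiness of the CS-core. \citet{GMPS11a,GMPS11b,GMPS15} placed the kernel, the CS-core, and the nucleolus of all compactly represented games in $\DT=\mathsf{P}^{\NP}$ or its functional version $\FDT$. Their matching lower bounds concern other classes of games, in which large numbers can be stored in the worth of a coalition. In a voting game, every coalition is worth $0$ or $1$. To our knowledge, the exact complexity of these problems for weighted voting games has remained open, as has the question of whether the nucleolus can be approximated with a small additive error.

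In this paper, we settle these questions. We start from the analysis of choice logics by \citet{BMW21}, who determine the complexity of reasoning about preferred models by counting satisfaction degrees. Few degrees mean few oracle calls, whereas a logic that can succinctly express a lexicographic order, with its exponentially many degrees, is $\DT$-hard. We show that voting games can express such degrees in their \emph{payoffs}, even though they cannot express them in their worths. Our contributions are the following:
\begin{itemize}
\item We construct games in which stability forces payoffs to depend linearly on weights. From these we obtain games whose least core compares two optimal degrees, and moves by a constant distance depending on which is smaller.
\item We prove that computing the nucleolus, a vector in the least core, or the value of the least core is $\FDT$-complete, and that three decision problems about the nucleolus and the kernel are $\DT$-complete.
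\item We show that approximating the nucleolus within $\ell_1$-distance $1/60$ is $\DT$-hard. In particular, it has no additive FPTAS unless $\mathsf{P}=\NP$.
\item For the CS-core, we show that only one value of the relevant optimum has to be tested. Deciding non-emptiness turns out to be $\DP$-complete.
\end{itemize}

\paragraph{Related Work}
\citet{EGGW09} proved that it is $\coNP$-hard to decide whether a nucleolus payoff is zero. This excludes multiplicative approximation, but not additive approximation. They also gave an FPTAS for the value of the least core; see \citet{BEM09} for the closely related cost of stability. The nucleolus can be computed in pseudo-polynomial time \citep{EP09,Pas22}, so large weights are necessary for our results on it. Unlike the nucleolus, the Shapley value can be approximated additively by sampling \citep{BMR10}. In fair division, $\DT$-completeness was recently established for the existence of maximin share allocations \citep{GS26}.

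Several of our tools have precedents. Lexicographic satisfiability and its connection to knapsack optimization are due to \citet{Kre88}, and Lemma~\ref{lem:sums} adapts the textbook digit encoding for subset sum. Reductions from lexicographic satisfiability to the kernel and the nucleolus were used for graph games by \citet{GMPS11a,GMPS15}. That coalitions of exactly the quota's weight can force a proportional nucleolus goes back to \citet{Pel68} and \citet{KNN14}. Lemma~\ref{lem:ladder} is a finite relative of the stability theorem of \citet{Hye41}, and the payoff functions of Section~\ref{sec:comparison} resemble the two-slope functions of \citet{GJ72}.

Section~\ref{sec:framework} introduces the solution concepts and our basic tools. Section~\ref{sec:comparison} contains the main construction, from which the complexity results in Section~\ref{sec:complexity} start. Section~\ref{sec:conclusion} lists the remaining questions.

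\section{Voting Game Framework}\label{sec:framework}

We first recall the solution concepts. We then translate satisfaction degrees into sums of weights, and finally show how weights can be turned into payoffs.

\subsection{Games and Solution Concepts}

For a vector $y$ and a set $C$ of players, $y(C)$ stands for $\sum_{i\in C}y_i$. All numbers are written in binary.

\begin{definition}
A weighted voting game consists of a set $N$ of players, positive integer weights $w_i$, and an integer quota $q\le w(N)$ with $w_i<q$ for all $i$. A coalition $C\subseteq N$ is winning, and has worth $v(C)=1$, if $w(C)\ge q$. Otherwise $v(C)=0$.
\end{definition}

An imputation is a vector $p\ge0$ with $p(N)=1$. The excess of a coalition $C$ under $p$ is $v(C)-p(C)$.

\begin{definition}
For a weighted voting game we define the following:
\begin{enumerate}
\item The least core is the set of imputations that minimize the largest excess. This minimum $\varepsilon$ is the value of the least core.
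\item The nucleolus is the imputation whose list of all excesses, in non-increasing order, is lexicographically smallest.
\item Let $s_{ij}(p)$ be the largest excess of a coalition containing $i$ but not $j$. The kernel is the set of imputations $p$ for which $s_{ij}(p)>s_{ji}(p)$ implies $p_j=0$.
\item The CS-core consists of all pairs of a partition of $N$ and a vector $p\ge0$ such that $p(C)=v(C)$ for each part $C$, and $p(W)\ge1$ for each winning $W$.
\end{enumerate}
\end{definition}

The nucleolus exists, is unique, and lies in the kernel \citep{Sch69}. By definition, it also lies in the least core. We call a vector $y$ \emph{symmetric} if players of equal weight get equal payoffs, and then write $y[u]$ for the payoff of a player of weight $u$. Uniqueness implies that the nucleolus is symmetric.

It is convenient to measure payoffs on the same scale as weights.

\begin{definition}
A cover is a vector $y\ge0$ with $y(W)\ge q$ for every winning $W$. It is a minimum cover if $y(N)$ is as small as possible, and in this case we put $\tau=y(N)/q$. By $\nu$ we denote the largest number of pairwise disjoint winning coalitions.
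\end{definition}

For example, take three players of weight $2$ and quota $3$. The only minimum cover pays $3/2$ to each player, so $\tau=3/2$, while $\nu=1$. In general, $1\le\nu\le\tau\le|N|$. The following facts are standard.

\begin{lemma}\label{lem:covers}
In every weighted voting game:
\begin{enumerate}
\item $\varepsilon=1-1/\tau$, and the least core is $\{y/y(N)\mid y\text{ is a minimum cover}\}$.
\item Averaging a minimum cover over each class of players of equal weight yields a symmetric minimum cover.
\item If there are $\tau$ disjoint winning coalitions, then every minimum cover pays exactly $q$ to each of them and $0$ to all other players.
\item The CS-core is non-empty if and only if $\nu=\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $c(p)$ be the least payoff of a winning coalition under the imputation $p$. The largest excess is $1-c(p)$. If $c(p)>0$, then $qp/c(p)$ is a cover with total $q/c(p)$. Conversely, a cover $y$ satisfies $c(y/y(N))\ge q/y(N)$. Both claims follow.

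(2) The set of minimum covers is convex and invariant under permutations of players of equal weight.

(3) Each of these coalitions gets at least $q$, and the total is $\tau q$.

(4) If $p$ belongs to an element of the CS-core, then $qp$ is a cover with total at most $\nu q$, so $\nu=\tau$. If $\nu=\tau$, extend $\nu$ disjoint winning coalitions to a partition of $N$ with $\nu$ parts. By (3), this partition together with $y/q$ is in the CS-core for every minimum cover $y$.
\end{proof}

\subsection{Degrees as Sums}

Let $F$ be a formula in CNF with at most three literals per clause. Fix distinct variables $x_1,\dots,x_n$, where $n\ge0$, and a variable $z$, which may be $x_n$. We count all of these as variables of $F$, and $F$ may have further ones. The \emph{degree} of an interpretation $\I$, viewed as a set of variables, is
\[
\deg(\I)=\sum_{i\,:\,x_i\notin\I}2^{n-i}.
\]
Thus, lower degrees belong to lexicographically larger assignments to $x_1,\dots,x_n$. If some $x_i$ is true, then $\deg(\I)+1$ is the satisfaction degree of the formula by which \citet{BMW21} encode this order in Lexicographic Choice Logic. Let $D_1$ and $D_0$ be the least degree of a model of $F$ in which $z$ is true and false, respectively. If there is no such model, the value is $\infty$.

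For a list $a$ of positive integers, let $\up(a,t)$ be the least number that is at least $t$ and is a sum of entries of $a$. Entries may be repeated, since our games will contain many players of each weight.

\begin{lemma}\label{lem:sums}
In polynomial time one can compute lists $a=(a_1,\dots,a_r)$ and $b=(b_1,\dots,b_r)$ with the same sum $s$, a number $m$, an even number $\beta\ge 2^{n+2}$, and targets $t'\ge\beta$ and $t=t'+\beta<s$, such that all entries are at least $\beta$ and the following holds for each $(c,u,D)\in\{(a,t,D_1),(a,t',D_0),(b,t,D_0)\}$:
\begin{enumerate}
\item if $D<\infty$, then $\up(c,u)=u+D$, and this number is a sum of $m$ entries of $c$ with distinct indices;
\item if $D=\infty$, then $\up(c,u)\ge u+\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be the number of variables plus the number of clauses, and let $\beta=4m2^n$. We write numbers in base $\beta$. Position $0$ holds the degree and position $1$ is a flag. Above these, there is a selector position for each variable and each clause, and a check position for each clause. The highest position $h$ is a counter. The list $a$ has the following entries, where unmentioned digits are $0$:
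\begin{itemize}
\item One entry for each of the two literals of each variable. It has a $1$ at the counter, at the selector of the variable, and at the check position of each clause containing the literal. In addition, the entry of $\neg x_i$ has $2^{n-i}$ at position $0$, and the entry of the literal $z$ has a $1$ at the flag.
\item One entry for each clause and each $j\in\{0,1,2\}$. It has a $1$ at the counter and at the selector of the clause, and $j$ at its check position.
\end{itemize}
The list $b$ is the same, except that the flag is carried by $\neg z$ instead of $z$. The target $t'$ has $m$ at the counter, $1$ at every selector, and $3$ at every check position. Since $r\ge2m$, we have $t+\beta\le(m+1)\beta^h\le s$.

Consider a sum of entries of $c$ that lies in $[u,u+\beta)$. Every entry is at least $\beta^h$, so there are at most $m$ summands, and no carries occur. The sum agrees with $u$ at all positions except $0$. By the selectors, it uses exactly one entry per variable and one per clause, and thus describes an interpretation $\I$. By the check positions, $\I$ satisfies $F$. By the flag, $z$ has the required value. The digit at position $0$ is $\deg(\I)$.

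Conversely, take a model $\I$ with the required value of $z$. Choose its literals and, for each clause, the entry that completes the check digit to $3$. These $m$ entries sum to $u+\deg(\I)<u+\beta$.
\end{proof}

\subsection{Expressiveness}

To make use of Lemma~\ref{lem:sums}, we need payoffs to reproduce weights exactly. Players of weight $1,2,4,\dots$ would help with this, but they would also make every small target attainable. We therefore use the powers of two only as offsets to large weights.

\begin{definition}
Let $0\le j<k$, and let $X$ be a list of positive multiples of $2^j$ that are smaller than $2^k$. The ladder $L(X,j,k)$ consists of $0$, the numbers $\pm2^i$ for $j\le i\le k$, and the numbers $\pm(u\bmod 2^i)$ for $u\in X$ and $0\le i\le k$.
\end{definition}

A ladder contains $\pm u$ for each $u\in X$ and has $O((|X|+1)k)$ elements. A function that is almost additive on a ladder is almost linear, with an error that is only linear in $k$.

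\begin{lemma}\label{lem:ladder}
Let $L=L(X,j,k)$, and let $g\colon L\to\mathbb{R}$ satisfy $|g(e_1)+g(e_2)+g(e_3)|\le\sigma$ for all $e_1,e_2,e_3\in L$ with sum $0$. Then there is a number $\lambda$ such that $|g(e)-\lambda e|\le6k\sigma$ for all $e\in L$.
\end{lemma}
\begin{proof}
Let $\lambda=g(2^k)/2^k$ and $f(e)=g(e)-\lambda e$. Then $f$ satisfies the same hypothesis, and $f(2^k)=0$. The triples $(0,0,0)$ and $(e,-e,0)$ give $|f(0)|\le\sigma/3$ and $|f(e)+f(-e)|\le4\sigma/3$. Hence
\[
|f(e)+f(e')-f(e+e')|\le3\sigma\qquad\text{whenever }e,e',e+e'\in L.
\]
In particular, $|f(2^i)|\le(|f(2^{i+1})|+3\sigma)/2$ for $j\le i<k$. By downward induction, $|f(2^i)|\le3\sigma$. Every positive $e\in L$ is a sum of at most $k$ such powers, and when they are added in increasing order, all partial sums lie in $L$. Thus $|f(e)|\le3\sigma+6(k-1)\sigma$, and so $|f(-e)|\le6k\sigma$.
\end{proof}

A \emph{block} $\blk{u_1,\dots,u_l}$ is a set of players with the listed weights, where these weights sum to exactly $q$. Our games are built from disjoint blocks and a few additional players.

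\begin{definition}\label{def:frame}
Let $X$ be a list of integers in $[1,2s]$. Let $T=2^k$ be the least power of two with $T\ge100s$, and let $U=2T$ and $q=12U$. The frame for $X$ consists of two copies of each of the following blocks:
\begin{enumerate}
\item $\blk{4U+e_1,4U+e_2,4U+e_3}$ for all $e_1,e_2,e_3\in L(X,0,k)$ with sum $0$;
\item $\blk{3U,3U,3U,3U}$ and $\blk{4U+T,4U+T,3U}$;
\item $\blk{u,4U-u,4U,4U}$ for each entry $u$ of $X$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:frame}
If a symmetric vector $y$ pays exactly $q$ to every block of a frame, then $y[u]=u$ for every weight $u$ in the frame.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:ladder} with $\sigma=0$ to $g(e)=y[4U+e]-4U$. This gives $y[4U+e]=4U+\lambda e$. The blocks in (2) yield $y[3U]=3U$ and then $\lambda=1$. The blocks in (3) now yield $y[u]=u$ for $u\in X$.
\end{proof}

\section{Comparing Degrees}\label{sec:comparison}

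We now build a game in which one degree of freedom remains. It has two ladders, one for each list of Lemma~\ref{lem:sums}, and the slope of the payoffs on one ladder can be raised at the expense of the other. The total of a cover changes only minutely in this exchange, but the sign of the change is determined by $D_0-D_1$. A minimum cover must therefore go all the way to one end.

Throughout this section, $a,b,s,m,t$ are as in Lemma~\ref{lem:sums}, and $D_0$ and $D_1$ are finite. We put
\[
A=\up(a,t)=t+D_1,\qquad B=\up(b,t)=t+D_0 .
\]
Let $\mu\ge5$ be the least integer with $2^\mu>400m\mu s$, and let
\[
M=2^\mu,\quad R=400m\mu,\quad T=M^3,\quad \delta=2M^2,\quad U=2T+\delta,\quad q=12U.
\]
Note that $2T=M\delta$, $U=(M+1)\delta$, and $A,B\le s\le Rs<M$. The two ladders are
\[
L_a=L\big((Ma_1,\dots,Ma_r),\mu,3\mu\big),\qquad L_b=L\big((b_1,\dots,b_r,Ma_1),0,3\mu-2\big).
\]
All elements of $L_a$ are multiples of $M$, and the two largest are $T$ and $T/2$. The largest element of $L_b$ is $T/4$, and $\delta\in L_b$.

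\begin{definition}\label{def:comparison}
The comparison game has quota $q$. It contains $R$ copies of each of the following blocks:
\begin{enumerate}
\item $\blk{4U+e_1,4U+e_2,4U+e_3}$ for all $e_1,e_2,e_3\in L_a$ with sum $0$;
\item $\blk{3U+e_1,3U+e_2,3U+e_3,3U}$ for all $e_1,e_2,e_3\in L_b$ with sum $0$;
\item $\blk{Ma_i,4U-Ma_i,4U,4U}$ and $\blk{b_i,3U-b_i,3U,3U,3U}$ for $1\le i\le r$;
\item $\blk{4U+T,4U+T,3U+\delta}$.
\end{enumerate}
It also contains two leaders, $\ell_a$ of weight $q-Mt$ and $\ell_b$ of weight $q-t$. Finally, if $n_0$ players have been introduced so far, it contains $P=1000n_0$ padding blocks $\blk{3U+T/4,\,3U+T/4,\,3U-T/4,\,3U-T/4}$. The total number of blocks is denoted by $K$.
\end{definition}

The game can be constructed in polynomial time. We call the players of weight $4U+e$ and $3U+e$ the \emph{$a$-helpers} and \emph{$b$-helpers}, and those of weight $Ma_i$ and $b_i$ the \emph{$a$-items} and \emph{$b$-items}. Players from different ones of these groups have different weights. All $b$-items together weigh $Rs<M$, and all items together weigh $(M+1)Rs<M^2\le T/4$.

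For $\lambda\in[0,1]$, let $\kappa=1+(1-\lambda)/M$ and define a symmetric vector $y^\lambda$ by
\begin{align*}
y^\lambda[4U+e]&=4U+\kappa e, & y^\lambda[Ma_i]&=\kappa Ma_i, & y^\lambda_{\ell_a}&=q-\kappa MA,\\
y^\lambda[3U+e]&=3U+\lambda e, & y^\lambda[b_i]&=\lambda b_i, & y^\lambda_{\ell_b}&=q-\lambda B.
\end{align*}

\begin{lemma}\label{lem:feasible}
For every $\lambda\in[0,1]$, the vector $y^\lambda$ is a cover, and
\[
y^\lambda(N)=(K+2)q-(M+1)A-\lambda(B-A).
\]
\end{lemma}
\begin{proof}
Write $y=y^\lambda$. We have $2\kappa T+\lambda\delta=(\kappa M+\lambda)\delta=U$. Hence block (4) gets exactly $q$. So does every other block, which gives the formula for $y(N)$.

Since $\kappa T\le U/2$, each $a$-helper gets at least $7U/2$. Each $b$-helper gets at least $3U-T/4\ge23U/8$, and each leader gets at least $11U$. As $\kappa\ge1\ge\lambda$, each item gets at least $\lambda$ times its weight. In particular, $y\ge0$. Let $W$ be a winning coalition.

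Suppose that $W$ contains a leader. If it also contains a helper or the other leader, then $y(W)\ge q$. Otherwise, its remaining members are items, and there are two cases:
\begin{itemize}
\item The leader is $\ell_a$. The items in $W$ weigh at least $Mt$, and the $b$-items contribute less than $M$. The weight of the $a$-items in $W$ is a multiple of $M$, so it is at least $Mt$, and thus at least $MA$. Hence $y(W)\ge q$.
\item The leader is $\ell_b$. Either $W$ contains an $a$-item, which gets at least $M>B$, or its $b$-items weigh at least $t$, and thus at least $B$. Again $y(W)\ge q$.
\end{itemize}
Now suppose that $W$ contains no leader. Each helper weighs at most $9U/2$, so $W$ contains at least three helpers. We distinguish the following cases:
\begin{itemize}
\item There are at least five helpers, or four including an $a$-helper. Then $y(W)\ge 7U/2+3\cdot23U/8>q$.
\item There are exactly four helpers, all of them $b$-helpers. Then $y(W)-q\ge\lambda(w(W)-q)\ge0$.
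\item There are exactly three helpers, all of them $a$-helpers. Let $W'$ be $W$ without its $b$-items. Then $w(W')-q$ is a multiple of $M$ that is greater than $-M$. Thus $y(W)-q\ge\kappa(w(W')-q)\ge0$.
\item There are exactly three helpers, including a $b$-helper. The other two must both weigh $4U+T$, since otherwise
\[
w(W)<(3U+T/4)+(4U+T)+(4U+T/2)+T/4=11U+2T<q.
\]
Together, these two have weight $9U-\delta$ and payoff $9U-\lambda\delta$. Therefore $y(W)-q\ge\lambda(w(W)-q)\ge0$.\qedhere
\end{itemize}
\end{proof}

A cover might also overpay some blocks in order to save on the leaders. The $R$ copies of each block make this unprofitable.

\begin{proposition}\label{prop:comparison}
In the comparison game, $\tau q=(K+2)q-MA-\max(A,B)$. If $A<B$, then $y^1$ is the only symmetric minimum cover. If $A>B$, then $y^0$ is the only one.
\end{proposition}
\begin{proof}
Let $Z=(K+2)q-MA-\max(A,B)$. By Lemma~\ref{lem:feasible}, one of $y^0$ and $y^1$ is a cover with total $Z$. Let $y$ be any symmetric minimum cover, so that $y(N)\le Z$. Let $\sigma\ge0$ be the largest amount by which $y$ pays more than $q$ to one of the blocks (1)--(4). Every block wins, and $y$ is symmetric. Hence
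\begin{equation}\label{eq:total}
y(N)\ge Kq+R\sigma+y_{\ell_a}+y_{\ell_b}.
\end{equation}

We first show that $y$ is almost linear on both ladders. Put $\eta=18\mu\sigma$. By the blocks (1), Lemma~\ref{lem:ladder} applies to the function $y[4U+e]-4U$ on $L_a$. For $g(e)=y[3U+e]-3U$ on $L_b$, the blocks (2) give $0\le g(0)\le\sigma/4$. So the sum of $g$ over a triple with sum $0$ lies in $[-\sigma/4,\sigma]$, and the lemma applies as well. We obtain real numbers $\kappa$ and $\lambda$, so far unrelated, with
\[
|y[4U+e]-4U-\kappa e|\le\eta\ \ (e\in L_a),\qquad |y[3U+e]-3U-\lambda e|\le\eta\ \ (e\in L_b).
\]
Since $\sigma\le\eta$, the blocks (3) imply
\[
|y[Ma_i]-\kappa Ma_i|\le5\eta,\qquad |y[b_i]-\lambda b_i|\le5\eta.
\]
Block (4) implies $|2\kappa T+\lambda\delta-U|\le4\eta$. After division by $\delta$, this reads
\begin{equation}\label{eq:link}
|\kappa M+\lambda-(M+1)|\le4\eta/\delta.
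\end{equation}

Next, we bound $\lambda$. A coalition with weights $3U+T/4,3U,3U,3U$ wins. Hence $\lambda T/4\ge-4\eta$, and so $\lambda\ge-\eta/M$. A coalition with weights $Ma_1,3U-Ma_1,3U,3U,3U$ also wins. Hence $(\lambda-\kappa)Ma_1\le9\eta$, and so $(\lambda-\kappa)M\le9\eta$. With inequality~\eqref{eq:link}, we get $\lambda(M+1)\le M+1+10\eta$. Thus $\lambda$ is within $10\eta/M$ of $[0,1]$. Since $|B-A|<M$,
\[
\lambda(B-A)\le\max(0,B-A)+10\eta.
\]
Using inequality~\eqref{eq:link} again, together with $4A\le\delta$, we obtain
\[
\kappa MA+\lambda B\le(M+1)A+\lambda(B-A)+\eta\le MA+\max(A,B)+11\eta.
\]

By Lemma~\ref{lem:sums}, $\ell_a$ wins together with $m$ suitable $a$-items of total weight $MA$, and $\ell_b$ wins with $m$ suitable $b$-items of total weight $B$. Therefore
\begin{equation}\label{eq:leaders}
y_{\ell_a}\ge q-\kappa MA-5m\eta,\qquad y_{\ell_b}\ge q-\lambda B-5m\eta.
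\end{equation}
Substituting into inequality~\eqref{eq:total} yields
\[
y(N)\ge Z+R\sigma-(10m+11)\eta\ge Z+(400-378)m\mu\sigma.
\]
We conclude that $y(N)=Z$ and $\sigma=\eta=0$. But then $\lambda\in[0,1]$ and $\kappa=1+(1-\lambda)/M$, so $y$ agrees with $y^\lambda$ on all helpers and items. By the inequalities~\eqref{eq:leaders}, $y\ge y^\lambda$, and minimality gives $y=y^\lambda$. Finally, the formula in Lemma~\ref{lem:feasible} forces $\lambda=1$ if $A<B$, and $\lambda=0$ if $A>B$.
\end{proof}

The padding blocks make the difference between the two cases large.

\begin{lemma}\label{lem:gap}
Let $C$ be the set of all players of weight $3U+T/4$, and let $p$ be in the least core of the comparison game. If $A<B$, then $p(C)\ge0.519$. If $A>B$, then $p(C)\le0.501$.
\end{lemma}
\begin{proof}
Averaging over equal weights does not change $p(C)$. By Lemma~\ref{lem:covers} and Proposition~\ref{prop:comparison}, we thus have $p(C)=y^\lambda(C)/y^\lambda(N)$, where $\lambda=1$ if $A<B$ and $\lambda=0$ if $A>B$. The padding blocks get $Pq$ in total, and the other players get at most $n_0q=Pq/1000$. The members of $C$ in the padding blocks get
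\[
2P\Big(3U+\frac{\lambda T}{4}\Big)=Pq\Big(\frac12+\frac{\lambda T}{24U}\Big).
\]
For $\lambda=0$, it follows that $p(C)\le0.501$. For $\lambda=1$, we use $T/U=M/(2M+2)\ge0.48$ and obtain $p(C)\ge0.52/1.001>0.519$.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

We can now classify the computational problems. The classes $\DT$ and $\FDT$ contain the decision problems and functions, respectively, that can be solved in polynomial time with an $\NP$-oracle. Hardness for $\FDT$ refers to metric reductions, which make one call to the target problem and then process its answer in polynomial time. The class $\DP$ consists of the intersections of a language in $\NP$ with a language in $\coNP$.

\begin{definition}
Each of the following problems takes a weighted voting game as input:
\begin{itemize}
\item \textsc{Nucleolus}: compute the nucleolus;
\item \textsc{LeastCoreVector}: compute some imputation in the least core;
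\item \textsc{LeastCoreValue}: compute $\varepsilon$;
\item \textsc{ZeroPayoff}: given also a player, is her nucleolus payoff $0$;
\item \textsc{NucleolusChecking}: given also an imputation, is it the nucleolus;
\item \textsc{KernelChecking}: given also an imputation, is it in the kernel.
\end{itemize}
\end{definition}

The upper bounds are known. \citet{GMPS15} proved that the nucleolus can be computed in $\FDT$ for every class of games whose worth function is computable in polynomial time. For a given rational imputation, the largest excess and the numbers $s_{ij}$ can be found by binary search with an $\NP$-oracle. So the first three problems are in $\FDT$, and the last three are in $\DT$.

For hardness, we use two results of \citet{Kre88}. Given a formula $F$ over $x_1>\dots>x_n$, it is $\FDT$-complete to compute its lexicographically largest model, where the all-false assignment is returned if there is no model. The problem \textsc{LexMaxSat} of deciding whether $x_n$ is true in this assignment is $\DT$-complete.

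We may replace $F$ by $\neg x_0\lor F\lor(\neg x_1\land\dots\land\neg x_n)$ for a new most significant variable $x_0$, convert the result to CNF with auxiliary variables, and renumber. Thus we assume that $F$ has at most three literals per clause and has models with either value of $x_n$. The question is then whether $x_n$ is true in the models of least degree.

\begin{proposition}\label{prop:exact}
\textsc{Nucleolus}, \textsc{LeastCoreVector}, and \textsc{LeastCoreValue} are $\FDT$-complete. \textsc{ZeroPayoff} is $\DT$-complete.
\end{proposition}
\begin{proof}
For \textsc{ZeroPayoff}, take $z=x_n$ and construct the comparison game. The degrees $D_0$ and $D_1$ are finite and have different parities, and $F$ is a yes-instance of \textsc{LexMaxSat} iff $D_1<D_0$, that is, iff $A<B$. The nucleolus is a multiple of a symmetric minimum cover. By Proposition~\ref{prop:comparison}, it pays $0$ to a $b$-item iff $A>B$. Hardness follows, since $\DT$ is closed under complement.

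For the three function problems, first append a new unconstrained variable at the end of the order, and use it as $z$. Then $A<B$, and the lexicographically largest model can be read off the binary digits of $D_1=A-t$. It remains to recover $A$. From $\varepsilon$ we obtain $\tau$, hence $MA+B$, and hence $A$, because $B<M$. From a vector in the least core, such as the nucleolus, we obtain a multiple of $y^1$ by averaging. In it, the payoff of $\ell_a$ divided by that of a player of weight $4U$ is $(q-MA)/(4U)$, which again determines $A$.
\end{proof}

The cost of stability \citep{BEM09} equals $\tau-1$, so computing it is $\FDT$-complete as well. Our next result shows that the hardness of finding stable payoffs does not depend on asking for many digits.

\begin{proposition}\label{prop:approx}
Given a weighted voting game and a coalition $C$, it is $\DT$-hard to distinguish the case that $p(C)\ge0.519$ for all $p$ in the least core from the case that $p(C)\le0.501$ for all such $p$. Hence it is $\DT$-hard to compute
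\begin{enumerate}
\item an imputation within $\ell_1$-distance $1/60$ of the nucleolus, or even of some vector in the least core;
\item all nucleolus payoffs with additive error at most $1/(120|N|)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lem:gap}, applied with $z=x_n$. Any two imputations satisfy $|p(C)-p'(C)|\le\|p-p'\|_1/2$. Thus, in both (1) and (2), we learn $p(C)$ for some $p$ in the least core up to an error of $1/120<0.009$. Comparing with $0.51$ tells the two cases apart.
\end{proof}

In the comparison game, the payoffs of the leaders depend on the optimal degrees, so a reduction cannot write down the nucleolus. For the checking problems, we instead let two players compare the optimal degrees through their best outside options.

\begin{proposition}\label{prop:checking}
\textsc{NucleolusChecking} and \textsc{KernelChecking} are $\DT$-complete, even if the given imputation is $w/w(N)$.
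\end{proposition}
\begin{proof}
Given an instance of \textsc{LexMaxSat}, add a new variable $z$ outside the order, and the clause $\neg z\lor x_n$. Then $D_0$ and $D_1$ are finite, and we have a yes-instance iff $D_0=D_1$. Apply Lemma~\ref{lem:sums}, and note that $D_0,D_1<\beta/2$. Our game consists of
\begin{itemize}
\item the frame for $(a_1,\dots,a_r,t+t')$, with $U$ and $q$ as in Definition~\ref{def:frame};
\item two copies of the block $\blk{d,d,t+t'}$, where $d=6U-(t+t')/2$;
\item one block formed by a player $i^-$ of weight $6U-\beta/2$ and a player $i^+$ of weight $6U+\beta/2$.
\end{itemize}
Let $K$ be the number of blocks and $p=w/w(N)=w/(Kq)$. Call $w(W)-q$ the surplus of a winning coalition $W$. We claim that the least surplus is $D_1$ among winning coalitions containing $i^-$ but not $i^+$, and $D_0$ among those containing $i^+$ but not $i^-$.

With a player of weight $d$, the player $i^-$ reaches $q-t$, and $i^+$ reaches $q-t'$. So these surpluses are attained, by Lemma~\ref{lem:sums}. Conversely, let $W$ be winning, contain exactly one of $i^-,i^+$, and have surplus less than $\beta/2$. The players of weight at most $2s$ weigh at most $10s$ in total. Since $\beta\le s$ and $U\ge200s$, the heavier members of $W\setminus\{i^-,i^+\}$ weigh between $5.9U$ and $6.1U$ in total. Each of them has weight $3U$, a weight in $[3.5U,4.5U]$, or weight $d$. This leaves two cases:
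\begin{enumerate}
\item They are two players of weight $3U$. If $i^+\in W$, the surplus is at least $\beta/2$. If $i^-\in W$, a further player is needed, whose weight is at least $\beta$, so the surplus is again at least $\beta/2$. This contradicts the choice of $W$.
\item They are a single player of weight $d$. The remaining members then weigh at least $t$ if $i^-\in W$, and at least $t'$ if $i^+\in W$. None of them has weight $t+t'$, as this would give a surplus of at least $\beta$. By Lemma~\ref{lem:sums}, the surplus is at least $D_1$ or $D_0$, respectively.
\end{enumerate}
This proves the claim. Losing coalitions have no positive excess, and so
\[
s_{i^-i^+}(p)=1-\frac{q+D_1}{Kq},\qquad s_{i^+i^-}(p)=1-\frac{q+D_0}{Kq}.
\]
All payoffs in $p$ are positive. If $D_0\ne D_1$, then $p$ is therefore not in the kernel, and hence is not the nucleolus.

Now let $D_0=D_1$, and let $p^*$ be the nucleolus. Since $w$ is a cover and the $K$ blocks are disjoint and winning, $\tau=K$. By Lemma~\ref{lem:covers}, the symmetric vector $Kqp^*$ pays exactly $q$ to every block. By Proposition~\ref{prop:frame}, it agrees with $w$ on all weights of the frame, and then also on the players of weight $d$. Thus $p^*$ arises from $p$ by a transfer between $i^-$ and $i^+$. Such a transfer affects only coalitions that contain exactly one of the two. As $s_{i^-i^+}(p)=s_{i^+i^-}(p)$, any non-zero transfer strictly increases the largest excess among these coalitions, and so makes the sorted list of all excesses lexicographically larger. Hence $p$ is the nucleolus, and in particular lies in the kernel.
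\end{proof}

Lastly, we consider \textsc{CSCoreNonEmptiness}, the problem of deciding whether the CS-core of a weighted voting game is non-empty. Here, counting the possible degrees gives an improved upper bound. The role of the degree is played by $\tau$, and only its at most $|N|$ integer values matter. All but one of these can be excluded without an oracle, because $\varepsilon$ can be approximated with additive error $\gamma$ in time polynomial in the input size and $1/\gamma$ \citep{EGGW09}.

\begin{proposition}\label{prop:cscore}
\textsc{CSCoreNonEmptiness} is $\DP$-complete.
\end{proposition}
\begin{proof}
$\DP$-membership: compute a number $\rho$ with $|\rho-1/\tau|<1/(2|N|^2)$, using $1/\tau=1-\varepsilon$. At most one $k\in\{1,\dots,|N|\}$ satisfies $|\rho-1/k|<1/(2|N|^2)$. If there is none, then $\tau$ is not an integer and we reject. Otherwise, by Lemma~\ref{lem:covers}, the CS-core is non-empty iff $\nu\ge k$ and $\tau\le k$. The first condition is in $\NP$. By linear programming duality, $\tau>k$ holds iff there are non-negative coefficients on the winning coalitions whose total exceeds $k$ and which sum to at most $1$ at each player. A basic optimal solution has at most $|N|$ non-zero coefficients, each of polynomial size. So the second condition is in $\coNP$.

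$\DP$-hardness: it is $\DP$-complete to decide, given $F_1$ and $F_2$, whether $F_1$ is satisfiable and $F_2$ is not \citep{PY84}. For a new variable $z$, convert $(z\lor F_1)\land(\neg z\lor F_2)$ to CNF with at most three literals per clause, and apply Lemma~\ref{lem:sums} with $n=0$. Then $D_0$ is $0$ if $F_1$ is satisfiable and $\infty$ otherwise, and the same holds for $D_1$ and $F_2$.

Take the frame for $(a_1,\dots,a_r,t+1)$, and let $K-3$ be its number of blocks. Add one extra player for each of $a_1,\dots,a_r,t+1$, and three players $g,g',g''$ of weights $q-t$, $q-t'$, and $q-(s-t')$. The total weight is $Kq+1$, so $\nu\le K$.

If $F_1$ is satisfiable, then the extra players for $a_1,\dots,a_r$ split into two groups of weights $t'$ and $s-t'$. We join these to $g'$ and $g''$, respectively, and join the extra player of weight $t+1$ to $g$. With the blocks of the frame, this gives $K$ disjoint winning coalitions, which we call the intended partition. We show that $(F_1,F_2)$ is a yes-instance iff $\nu=\tau$.

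``$\Longrightarrow$'': The intended partition shows that $\nu=K$. Since $F_2$ is unsatisfiable, no coalition weighs exactly $t$. Hence every winning coalition containing $g$ weighs at least $q+1$. Lowering the entry of $g$ in $w$ by $1$ therefore gives a cover with total $Kq$. Thus $\tau=K$.

``$\Longleftarrow$'': Let $y$ be a symmetric minimum cover. There are $K-1$ disjoint winning coalitions, namely the blocks of the frame, $\{g',g''\}$, and $g$ with the extra player of weight $t+1$. If $\tau=K-1$, then by Lemma~\ref{lem:covers} each of them gets exactly $q$, and the extra player of weight $a_1$ gets $0$. This contradicts Proposition~\ref{prop:frame}. Hence $\nu=\tau=K$, and $N$ can be partitioned into $K$ winning coalitions, each of weight at most $q+1$. The partners of $g'$ in this partition weigh $t'$ or $t'+1$ in total, so all their weights are entries of $a$. Thus $\up(a,t')<t'+\beta$, and $F_1$ is satisfiable.

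Consequently, the intended partition exists, and $y$ pays exactly $q$ to each of its parts. Proposition~\ref{prop:frame} gives $y[a_i]=a_i$ and $y[t+1]=t+1$, and so $y_g=q-t-1$. If $F_2$ were satisfiable, then $g$ would win together with players whose weights are entries of $a$ and sum to $t$. This coalition would get only $q-1$. Hence $F_2$ is unsatisfiable.
\end{proof}

Table~\ref{tab:results} compares our results with the earlier bounds known to us.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Earlier bounds & This paper\\
\midrule
\textsc{Nucleolus} & $\NP$-h, in $\FDT$ & $\FDT$-c\\
\textsc{LeastCoreVector} & $\NP$-h, in $\FDT$ & $\FDT$-c\\
\textsc{LeastCoreValue} & $\NP$-h, in $\FDT$ & $\FDT$-c\\
Nucleolus within $\ell_1$-distance $1/60$ & in $\FDT$ & $\DT$-h\\
\textsc{ZeroPayoff} & $\coNP$-h, in $\DT$ & $\DT$-c\\
\textsc{NucleolusChecking} & in $\DT$ & $\DT$-c\\
\textsc{KernelChecking} & in $\DT$ & $\DT$-c\\
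\textsc{CSCoreNonEmptiness} & $\NP$-h, in $\DT$ & $\DP$-c\\
\bottomrule
\end{tabular}
\caption{Weighted voting games with binary weights (h: hard, c: complete).}
\label{tab:results}
\end{table}

\section{Conclusion}\label{sec:conclusion}

We have shown that a single threshold inequality suffices to express lexicographic degrees in stable payoffs. As a result, the nucleolus and the kernel are as hard for weighted voting games as for arbitrary compact games, and the nucleolus and the least core remain $\DT$-hard to locate within a constant distance. For the CS-core, only one candidate value has to be tested, and the complexity drops to $\DP$.

Several questions are left for future work. The quotas in our games are below half of the total weight, so the reductions do not cover games in which any two winning coalitions intersect. Proposition~\ref{prop:approx} excludes a constant error in the $\ell_1$-norm and an error of order $1/|N|$ per player, but not a constant error per player. Finally, we have not determined the exact complexity of testing whether a given imputation lies in the least core or in the bargaining set.

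\end{document}
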